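\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,array,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\RM}{\mathrm{RM}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\im}{\operatorname{im}}

\begin{document}
\title{The Output Dimension of Sum-Free Functions of High Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A map $\F_2^n\to\F_2^m$ is $k$th-order sum-free if its values have a nonzero sum on every affine subspace of dimension $k$. Carlet constructed such maps with $m=n$ and asked for the least possible $m$. For $1\le k<n$ the answer was known when $k$ or $n-k$ is at most two. We answer the question for $k=n-3$ whenever $n\ge5$ and $n\not\equiv0,2\pmod6$: the least value is $n$, with no assumption on the algebraic degree. Equivalently, for these $n$ every linear subcode of the Reed--Muller code $\RM(3,n)$ of codimension less than $n$ contains a minimum-weight word of $\RM(3,n)$. More generally, we raise the bound $m\ge k+2$ of Heering, Kaspers and Taranchuk to $m\ge k+3$ when $2\le k\le n-3$ and $k+2$ has a prime factor at most $n-k$. The proof uses cofactor polynomials and a count modulo four. We also show that no $(n-2)$th-order sum-free map of $\F_2^n$ to itself, $n\ge4$, has degree $n$, and we classify by commutative semifields those that are sum-free of order $n-1$ as well. Carlet's question for general $k$ remains open.
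\end{abstract}

\section{Introduction}\label{sec:intro}

\IEEEPARstart{A}{map} of $\F_2^n$ to itself is almost perfect nonlinear (APN) exactly when its values never sum to zero on an affine plane. Carlet~\cite{Carlet} replaced planes by affine subspaces of dimension $k$, or \emph{$k$-flats}, and called a map $F:\F_2^n\to\F_2^m$ \emph{$k$th-order sum-free} if its sum over each $k$-flat is nonzero. He showed that the power map $x^{2^k-1}$ of $\F_{2^n}$ has this property, so $m=n$ is always possible. Adding the coordinates of such a map to the parity checks of the Reed--Muller code $\RM(n-k,n)$ removes all its words of minimum weight~\cite{HKT}, at the cost of $m$ checks. Carlet asked how small this cost can be.

\begin{quote}
\emph{For $1\le k<n$, what is the least integer $m=m(n,k)$ for which a $k$th-order sum-free map $\F_2^n\to\F_2^m$ exists?}
\end{quote}

First-order sum-free maps are the injective ones, so $m(n,1)=n$. Nyberg's bound on perfect nonlinear maps~\cite{Nyberg} gives $m(n,2)=n$. Heering, Kaspers and Taranchuk~\cite{HKT} proved that $m(n,n-1)=n$ and that
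\begin{equation}\label{eq:HKT}
m(n,k)\ge\max\{n-k+2,\ k+2\}\qquad(2\le k\le n-2),
\end{equation}
which gives $m(n,n-2)=n$. To our knowledge no value of $m(n,k)$ with $3\le k\le n-3$ has been determined. We determine infinitely many.

\subsection{Main result}

\begin{mainthm}
Let $2\le k\le n-3$, and suppose that $k+2$ has a prime factor $p\le n-k$. Then $m(n,k)\ge k+3$. In particular,
\[m(n,n-3)=n\qquad\text{for all }n\ge5\text{ with }n\not\equiv0,2\pmod 6 .\]
\end{mainthm}

The first new values are $m(7,4)=7$, $m(9,6)=9$ and $m(10,7)=10$. The hypothesis on $k+2$ holds for every even $k$, and the conclusion improves \eqref{eq:HKT} whenever $k\ge n/2$. The theorem falls short of a full answer to Carlet's question. It does not determine $m(n,n-3)$ for $n\equiv0,2\pmod6$, or $m(n,k)$ for $3\le k\le n-4$.

\begin{corollary}\label{cor:rm}
Let $n\ge5$ and $n\not\equiv0,2\pmod6$. The largest dimension of a linear subcode of $\RM(3,n)$ with minimum distance greater than $2^{n-3}$ is $1+\binom n2+\binom n3$.
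\end{corollary}

\noindent For these $n$, the subcodes of $\RM(3,n)$ constructed in~\cite{HKT} therefore have optimal dimension.

The main difficulty is that a $k$th-order sum-free map can have algebraic degree greater than $k$. For $k>2$, the only such example recorded by Kaspers et al.~\cite[Section~2]{KPS} is the inverse function of $\F_{2^n}$, with $n$ odd and $k=n-2$. Our analysis of the order $n-2$ bounds the degree and shows that there are many more examples.

\begin{corollary}\label{cor:degree}
Let $n\ge4$.
\begin{enumerate}
\item[(i)] Every $(n-2)$th-order sum-free map $\F_2^n\to\F_2^n$ has algebraic degree $n-2$ or $n-1$.
\item[(ii)] A map $\F_2^n\to\F_2^n$ that is sum-free of both orders $n-2$ and $n-1$ exists if and only if $n$ is odd. Every such map has degree $n-1$.
\item[(iii)] As $n$ runs over the odd integers, the number of maps in (ii) that are pairwise inequivalent in the sense of Definition~\ref{def:equiv} is not bounded by any polynomial in $2^n$.
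\end{enumerate}
\end{corollary}

\noindent Part (i) proves, for the order $n-2$, the statement that Budaghyan et al.~\cite{BCHLS} conjectured for the order $2$, namely that the degree $n$ does not occur.

\subsection{Method}

Suppose that $F:\F_2^n\to\F_2^{k+2}$ is $k$th-order sum-free, and put $d=k+2$. The restriction of $F$ to any $d$-flat attains the bound \eqref{eq:HKT}. We first study one restriction and then compare them all.

\emph{One restriction} (Section~\ref{sec:local}). Each component of the restriction defines a symmetric bilinear form on the affine functions, and sum-freedom is equivalent to one identity among the coranks of these forms. If the restriction had degree $d$, a cofactor polynomial would have odd weight and degree smaller than its number of variables. Once this case is excluded, the identity leaves very little freedom. For odd $d$, all nonzero components vanish on the same number of $k$-flats. For even $d$, the sums over the hyperplanes of the $d$-flat span a space of dimension at most one.

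\emph{All restrictions} (Sections~\ref{sec:odd} and~\ref{sec:even}). For odd $k$, the first property forces a divisibility that fails. For even $k$ we may take $n=k+3$. The second property then reduces all output coordinates but one to an alternating trilinear map, and we count the three-dimensional subspaces on which this map vanishes. Its Pfaffian cofactors describe, modulo four, the number of such subspaces through a point. This description shows that the total is odd, while the remaining coordinate of $F$ shows that it is even.

\subsection{Relation to previous work}

Table~\ref{tab:prior} lists the nearest results. Several of our tools are known.
\begin{itemize}
\item The ortho-derivative of a quadratic APN map has degree at most $n-2$; see Gorodilova~\cite{Gorodilova} for odd $n$, and Couvreur, Canteaut and Perrin~\cite{CCP} for an argument by cofactors. Fukui~\cite[Section~IV and Appendix~A]{Fukui} divides vectors of minors and of Pfaffians by a known kernel vector. Lemma~\ref{lem:cof} is this technique.
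\item The corank identity is a relation of MacWilliams type. Proposition~\ref{prop:local}(a) parallels the equality case of Schmidt's bounds for sets of symmetric bilinear forms~\cite{Schmidt}.
\item The expansion of a weight modulo four is the usual first step towards McEliece's divisibility theorem~\cite{McEliece}. The function $\varphi$ of Lemma~\ref{lem:phi} is, up to scaling, a nonclassical polynomial in the sense of Tao and Ziegler~\cite{TZ}.
\item Corollary~\ref{cor:degree}(iii) depends on Kantor's commutative semifields~\cite{Kantor}.
\end{itemize}
No computation is used.

\begin{table}[t]\centering\small
\caption{Results on $k$th-order sum-free maps $\F_2^n\to\F_2^m$.}\label{tab:prior}
\begin{tabular}{@{}lll@{}}
\toprule
Source & Range & Statement\\
\midrule
\cite{Carlet} & $1\le k<n$ & $m(n,k)\le n$\\
\cite{Nyberg} & $k=2<n$ & $m(n,k)=n$\\
\cite{HKT} & $2\le k\le n-2$ & $m(n,k)\ge\max\{n-k+2,k+2\}$\\
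\cite{CarletInv} & $k=n-2$, $m=n$ odd & the inverse function is an example of degree $k+1$\\
this paper & $2\le k\le n-3$, $k+2$ has a prime factor $\le n-k$ & $m(n,k)\ge k+3$\\
this paper & $k=n-3\ge2$, $n\not\equiv0,2\pmod6$ & $m(n,k)=n$\\
this paper & $k=n-2$, $m=n$ odd & many inequivalent examples of degree $k+1$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Organization}
Section~\ref{sec:prelim} fixes notation and records two facts of linear algebra. Section~\ref{sec:local} studies maps of order $d-2$ in dimension $d$. Sections~\ref{sec:odd} and~\ref{sec:even} treat odd and even $k$ and complete the proof of the Main Theorem. The corollaries are derived in Section~\ref{sec:cons}.

\section{Definitions and notation}\label{sec:prelim}

\subsection{Sums over flats}
For $F:\F_2^n\to\F_2^m$ and a Boolean function $f$ on $\F_2^n$, write
\[\langle f,F\rangle=\sum_{z\in\F_2^n}f(z)F(z)\in\F_2^m .\]
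The indicator function of a set $E$ is $1_E$. The \emph{components} of $F$ are the Boolean functions $w\cdot F$ with $w\in\F_2^m$. The \emph{degree} of $F$ is the largest degree of the algebraic normal form of a component. A Boolean function in $n$ variables has odd weight if and only if it has degree $n$. Thus $F$ has degree $n$ if and only if $\langle1,F\rangle\ne0$.

\begin{definition}[sum-free]
The map $F$ is \emph{$k$th-order sum-free} if $\langle1_E,F\rangle\ne0$ for every $k$-flat $E$.
\end{definition}

Such a map has degree at least $k$. The property passes to the restriction of $F$ to any flat of dimension at least $k$, and it is preserved when $\F_2^m$ is embedded in a larger space.

\begin{definition}[equivalence]\label{def:equiv}
Two maps $F,G:\F_2^n\to\F_2^n$ of order $n-2$ are \emph{equivalent} if $G=L\circ F\circ\alpha+R$, where $L$ is a linear bijection, $\alpha$ is an affine bijection, and $R$ has degree at most $n-3$.
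\end{definition}

This is the degree-$(n-3)$ equivalence of~\cite{HKT,KPS}. It preserves $(n-2)$th-order sum-freedom.

The code $\RM(r,n)$ consists of the Boolean functions of degree at most $r$. Its minimum distance is $2^{n-r}$, and its words of that weight are the indicators of the $(n-r)$-flats~\cite[Chapter~13]{MS}.

\subsection{Two facts of linear algebra}
The \emph{corank} of a symmetric bilinear form is the dimension of its radical. A form $S$ is \emph{alternating} if $S(f,f)=0$ for all $f$. Alternating forms have even rank.

\begin{lemma}[parity of the rank]\label{lem:parity}
Let $S$ be a symmetric bilinear form over $\F_2$, and let $e$ satisfy $S(f,f)=S(f,e)$ for all $f$. Then $\rank S\equiv S(e,e)\pmod2$.
\end{lemma}
\begin{proof}
We may divide by the radical. If $S$ is alternating, both sides are even. Otherwise $S$ has an orthonormal basis $f_1,\dots,f_r$~\cite{Albert}. The equations $S(f_i,e)=1$ give $e=f_1+\dots+f_r$, so $S(e,e)\equiv r$.
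\end{proof}

\begin{lemma}[division of cofactors]\label{lem:cof}
Let $\mathcal R$ be a polynomial ring over $\F_2$ whose variables include $X_1,\dots,X_a$, where $2\le a\le t$. Put $v=(X_1,\dots,X_a,0,\dots,0)^\top\in\mathcal R^t$. Let $M$ be a matrix over $\mathcal R$ with $Mv=0$, and define $C\in\mathcal R^t$ in one of the following two situations.
\begin{enumerate}
\item[(a)] $M$ has size $(t-1)\times t$, and $C_j$ is the minor that omits column $j$.
\item[(b)] $t$ is odd, $M$ is alternating of size $t\times t$, and $C_j$ is the Pfaffian that omits row and column $j$.
\end{enumerate}
Then $C=Dv$ for some $D\in\mathcal R$. At a point with coordinates in $\F_2$ where $v\ne0$, the matrix $M$ has rank $t-1$ if and only if $D=1$.
\end{lemma}
\begin{proof}
Over every field of characteristic two we have $MC=0$, and $C\ne0$ if and only if $\rank M=t-1$. In (a) this follows from Laplace expansion. In (b) it follows from $\det M=0$ and the identity $\operatorname{adj}M=CC^\top$.

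If $C=0$, take $D=0$. Otherwise the kernel of $M$ over the fraction field of $\mathcal R$ is spanned by $v$, so $C=Dv$ with $D=C_1/X_1$. Since $X_2C_1=X_1C_2$, the variable $X_1$ divides $C_1$, and $D\in\mathcal R$. The last assertion follows by evaluating $C=Dv$.
\end{proof}

\section{Order $d-2$ in dimension $d$}\label{sec:local}

In this section $d\ge4$ and $G:\F_2^d\to\F_2^d$. Let $\cA$ be the space of affine Boolean functions on $\F_2^d$, of dimension $d+1$. For $f,g\in\cA$ put
\[B(f,g)=\langle fg,G\rangle,\qquad\tau(f)=\langle f,G\rangle .\]
The map $B$ is symmetric and bilinear, and $B(f,f)=B(f,1)=\tau(f)$. Put
\[K=\ker\tau,\qquad a=\dim K\ge1 .\]
Let $\varepsilon=1$ if $1\in K$, and $\varepsilon=0$ otherwise. For $w\in\F_2^d$, let $c_w$ be the corank of the form $w\cdot B$ on $\cA$. Let $z_w=1$ if $w\cdot\tau$ is identically zero, and $z_w=0$ otherwise. Since $\dim\im\tau=d+1-a$, we have $\sum_wz_w=2^{a-1}$. Lemma~\ref{lem:parity} with $e=1$ gives
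\begin{equation}\label{eq:parity}
d+1-c_w\equiv w\cdot\tau(1)\pmod2 .
\end{equation}

\subsection{The corank identity}

\begin{lemma}\label{lem:count}
Put $\sigma_w=\sum_E(-1)^{w\cdot\langle1_E,G\rangle}$, where $E$ runs over the $(d-2)$-flats. Let $N_0$ be the number of these flats with $\langle1_E,G\rangle=0$. Then
\begin{align}
3\sigma_w&=2^d\bigl(2^{c_w}-3-3z_w\bigr)+3+(-1)^{w\cdot\tau(1)},\label{eq:sigma}\\
\sum_{w\ne0}2^{c_w}&=2^d+3\cdot2^{a-1}-3-\varepsilon+3N_0 .\label{eq:count}
\end{align}
\end{lemma}
\begin{proof}
We sort the pairs $(f,g)\in\cA^2$ by their product. If $1,f,g$ are linearly independent, then $fg$ is the indicator of a $(d-2)$-flat, and each flat arises from six pairs. The other pairs are the following.
\begin{itemize}
\item The $3\cdot2^{d+1}-3$ pairs with $f=0$, $g=0$ or $f+g=1$ have product $0$.
\item For each nonconstant $h\in\cA$, the pairs $(h,1)$, $(1,h)$ and $(h,h)$ have product $h$.
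\item The pair $(1,1)$ has product $1$.
\end{itemize}
Put $\chi(h)=(-1)^{w\cdot\tau(h)}$. The sum of $\chi(h)$ over the nonconstant $h$ is $2^{d+1}z_w-1-\chi(1)$. The sum of $(-1)^{w\cdot B(f,g)}$ over all pairs is $2^{d+1+c_w}$. Hence
\[2^{d+1+c_w}=6\sigma_w+(3\cdot2^{d+1}-3)+3\bigl(2^{d+1}z_w-1-\chi(1)\bigr)+\chi(1),\]
which is \eqref{eq:sigma}. Now sum \eqref{eq:sigma} over all $w$ and divide by $2^d$. Using $\sum_w\sigma_w=2^dN_0$, $\sum_w(-1)^{w\cdot\tau(1)}=2^d\varepsilon$ and $c_0=d+1$, we obtain \eqref{eq:count}.
\end{proof}

\subsection{The degree}

\begin{theorem}[no full degree]\label{thm:degree}
If $G$ is $(d-2)$th-order sum-free, then $\langle1,G\rangle=0$.
\end{theorem}
\begin{proof}
Suppose that $\tau(1)\ne0$. Then $\varepsilon=0$ and $N_0=0$.

\emph{The space $K$ is large.} By \eqref{eq:parity}, the corank $c_w$ is odd for exactly half of all $w$, and hence for at least $2^{d-1}-1$ nonzero $w$. So \eqref{eq:count} gives
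\[(2^d-1)+(2^{d-1}-1)\le2^d+3\cdot2^{a-1}-3 .\]
Thus $3\cdot2^{a-1}>2^{d-1}$, and $a\ge d-1\ge3$.

\emph{A cofactor polynomial.} Choose a basis $e_1,\dots,e_{d+1}$ of $\cA$ in which $e_1,\dots,e_a$ span $K$ and $e_{a+1}=1$. Let $M(X)$ be the $d\times(d+1)$ matrix whose $j$th column is
\[\tau(e_j)+\sum_{i=1}^aX_iB(e_i,e_j).\]
For $i\le a$ we have $B(e_i,e_i)=\tau(e_i)=0$. With $v=(X_1,\dots,X_a,0,\dots,0)^\top$, the symmetry of $B$ therefore gives the polynomial identity
\[Mv=\sum_{i,j\le a}X_iX_jB(e_i,e_j)=0 .\]
By Lemma~\ref{lem:cof}(a), the minor that omits the first column equals $X_1D(X)$ for a polynomial $D$. Column $a+1$ is the constant $\tau(1)$, so this minor has degree at most $d-1$. Columns $2$ and $3$ are homogeneous linear, so the minor has no term of degree less than two. Consequently
\[\deg D\le d-2<a,\qquad D(0)=0 .\]

\emph{Its values.} Let $0\ne x\in\F_2^a$ and $h=\sum_ix_ie_i$. The function $h$ is nonconstant, because $1\notin K$. The matrix $M(x)$ represents the map $f\mapsto B(h+1,f)$. If $f\notin\{0,1,h,h+1\}$, then $(h+1)f$ is the indicator of a $(d-2)$-flat, so $B(h+1,f)\ne0$. If $f\in\{1,h+1\}$, then $B(h+1,f)=\tau(1)\ne0$. Hence the kernel is $\{0,h\}$, the rank is $d$, and $D(x)=1$.

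The Boolean function $D$ on $\F_2^a$ thus has the odd weight $2^a-1$. This contradicts $\deg D<a$.
\end{proof}

\subsection{The two parities of $d$}

\begin{proposition}\label{prop:local}
Let $G$ be $(d-2)$th-order sum-free.
\begin{enumerate}
\item[(a)] If $d$ is odd, then $\sigma_w=(4-2^{d+1})/3$ for every $w\ne0$.
\item[(b)] If $d$ is even, then $\dim\im\tau\le1$.
\end{enumerate}
\end{proposition}
\begin{proof}
Theorem~\ref{thm:degree} gives $\tau(1)=0$. So $c_w\equiv d+1\pmod2$ for all $w$, and \eqref{eq:count} becomes
\begin{equation}\label{eq:tight}
\sum_{w\ne0}2^{c_w}=2^d+3\cdot2^{a-1}-4=\sum_{w\ne0}(1+3z_w).
\end{equation}

(a) All coranks are even. If $z_w=1$, the function $1$ lies in the radical of $w\cdot B$, so $c_w\ge2$. Therefore $2^{c_w}\ge1+3z_w$ for every $w\ne0$, and \eqref{eq:tight} forces equality in each term. Substitute this in \eqref{eq:sigma}.

(b) All coranks are odd, so the left side of \eqref{eq:tight} is at least $2(2^d-1)$. Hence $3\cdot2^{a-1}>2^d$, which gives $a\ge d$ and $\dim\im\tau=d+1-a\le1$.
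\end{proof}

\section{Odd order}\label{sec:odd}

\begin{theorem}\label{thm:odd}
Let $k\ge3$ be odd, and let $p$ be a prime factor of $k+2$. There is no $k$th-order sum-free map $\F_2^{k+p}\to\F_2^{k+2}$.
\end{theorem}
\begin{proof}
Let $F$ be such a map, and put $d=k+2$. Note that $p\ge3$. For $w\ne0$, let $\nu_w$ be the number of $k$-flats $E$ with $w\cdot\langle1_E,F\rangle=1$. By Proposition~\ref{prop:local}(a), the number of these flats inside a given $d$-flat depends only on $d$. Every $k$-flat lies in the same positive number of $d$-flats, so $\nu_w=\nu$ is independent of $w$.

The number of $k$-flats is $2^p\Gamma$, where
\[\Gamma=\prod_{i=1}^p\frac{2^{k+i}-1}{2^i-1}.\]
Each of them has a nonzero sum and is therefore counted by exactly $2^{d-1}$ vectors $w$. Thus $(2^d-1)\nu=2^{d-1+p}\,\Gamma$, and $2^d-1$ divides $\Gamma$.

Let $r$ be a prime factor of $2^p-1$. The order of $2$ modulo $r$ is $p$, so $r$ divides $2^j-1$ if and only if $p\mid j$. The only multiple of $p$ among $k+1,\dots,k+p$ is $d$. Writing $v_r$ for the $r$-adic valuation, we get
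\[v_r(\Gamma)=v_r(2^d-1)-v_r(2^p-1)<v_r(2^d-1),\]
a contradiction.
\end{proof}

\section{Even order and proof of the Main Theorem}\label{sec:even}

In this section $n\ge5$ is odd, and $V$ is an $n$-dimensional space over $\F_2$ with basis $e_1,\dots,e_n$. The coordinates of $x\in V$ are $x_1,\dots,x_n$. A trilinear map is \emph{alternating} if it vanishes whenever two arguments agree. We prepare two congruences modulo four.

\subsection{Vanishing subspaces through a point}

\begin{lemma}\label{lem:through}
Let $T':V^3\to\F_2^{n-2}$ be alternating and trilinear. Let $\cZ$ be the set of three-dimensional subspaces of $V$ on which $T'$ vanishes. For $x\ne0$, let $N(x)$ be the number of members of $\cZ$ that contain $x$. There is a Boolean function $R$ on $V$, of degree at most $n-3$, such that
\[N(x)\equiv-1+2R(x)\pmod4\qquad(x\ne0).\]
In particular, $|\cZ|$ is odd.
\end{lemma}
\begin{proof}
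Put $s=n-2\ge3$.

\emph{Reduction to nondegenerate forms.} Fix $x\ne0$. For $w\in\F_2^s$, let $c(w)$ be the corank of the alternating form $w\cdot T'(x,\cdot,\cdot)$ on $V/\langle x\rangle$. This space has even dimension $n-1$, so $c(w)$ is even. We count in two ways the pairs $(y,u)$ in this space with $T'(x,y,u)=0$. There are $3\cdot2^{n-1}-2$ linearly dependent pairs, and each member of $\cZ$ through $x$ gives six independent pairs. Orthogonality of characters gives
\[3\cdot2^{n-1}-2+6N(x)=2^{-s}\sum_w2^{n-1+c(w)}=2^n+2\sum_{w\ne0}2^{c(w)} .\]
Hence $N(x)=\sum_{w\ne0}(2^{c(w)}-1)/3$. For even $c\ge2$ we have $(2^c-1)/3\equiv1\pmod4$. If $b(x)$ is the number of $w$ with $c(w)=0$, it follows that
\begin{equation}\label{eq:Nb}
N(x)\equiv2^s-1-b(x)\equiv-1-b(x)\pmod4 .
\end{equation}

\emph{The Pfaffian cofactor.} Let $W_1,\dots,W_s$ and $X_1,\dots,X_n$ be variables, and consider the alternating matrix with entries
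\[M_{ij}=\sum_{h=1}^nX_h\,\bigl(W\cdot T'(e_h,e_i,e_j)\bigr).\]
Since $T'$ is alternating, $MX=0$ as a polynomial identity. The Pfaffians $C_j$ of Lemma~\ref{lem:cof}(b) have degree at most $(n-1)/2$ in each of the two sets of variables. By that lemma, $C_j=X_jD(W,X)$, where
\[\deg_WD\le\frac{n-1}2\le s-1,\qquad\deg_XD\le\frac{n-3}2 .\]
Moreover, for $x\ne0$ the number $b(x)$ is the weight of the Boolean function $w\mapsto D(w,x)$.

\emph{The weight modulo four.} Write this function as $\sum_I\gamma_I(x)\prod_{i\in I}w_i$. Here $I$ runs over the proper subsets of $[s]=\{1,\dots,s\}$, and each $\gamma_I$ is a Boolean function of degree at most $(n-3)/2$. For integers $y_I\in\{0,1\}$, the parity of their sum, read as an integer $0$ or $1$, is congruent modulo four to
\[\sum_Iy_I-2\sum_{\{I,J\}}y_Iy_J ,\]
where the second sum is over unordered pairs of distinct indices. Apply this with $y_I=\gamma_I(x)\prod_{i\in I}w_i$ and sum over $w$. We obtain
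\[b(x)\equiv\sum_I2^{s-|I|}\gamma_I(x)-2\sum_{\{I,J\}}2^{s-|I\cup J|}\gamma_I(x)\gamma_J(x)\equiv2R(x)\pmod4,\]
where $R$ is the Boolean function
\[R=\sum_{|I|=s-1}\gamma_I+\sum_{\{I,J\}:\,I\cup J=[s]}\gamma_I\gamma_J .\]
Its degree is at most $n-3$, and \eqref{eq:Nb} gives the congruence.

Finally, $7|\cZ|=\sum_{x\ne0}N(x)$ is a sum of $2^n-1$ odd numbers. So $|\cZ|$ is odd.
\end{proof}

\subsection{A function with values modulo four}

\begin{lemma}\label{lem:phi}
Let $T_0$ be a symmetric trilinear form on $V$, and suppose that $\beta(x,y)=T_0(x,x,y)$ is an alternating bilinear form. There is a function $\varphi:V\to\Z/4\Z$ with the following properties.
\begin{enumerate}
\item[(a)] $\varphi(0)=0$ and $\sum_{x\in V}\varphi(x)=0$. The reduction of $\varphi$ modulo two has degree at most two.
\item[(b)] If $U$ has basis $x,y,u$ and $\beta$ vanishes on $U\times U$, then $\sum_{t\in U}\varphi(t)=2T_0(x,y,u)$.
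\end{enumerate}
\end{lemma}
\begin{proof}
Put $\beta_{ij}=\beta(e_i,e_j)$ and $\theta_{ijl}=T_0(e_i,e_j,e_l)$. Read these coefficients and the coordinates as integers $0$ or $1$, and define
\[\varphi(t)=\sum_{i<j}\beta_{ij}t_it_j+2\sum_{i<j<l}\theta_{ijl}t_it_jt_l\pmod4 .\]
Each of $t_it_j$ and $2t_it_jt_l$ has sum $2^{n-2}\equiv0$ over $V$. This proves (a).

For (b), put $\xi_i=(x_i,y_i,u_i)\in\F_2^3$. This vector describes the $i$th coordinate as a linear form on $U$. Let $\iota_{ij}=1$ if $\xi_i,\xi_j$ are linearly independent, and $\iota_{ij}=0$ otherwise. The number of $t\in U$ with $t_i=t_j=1$ is $2$ if $\iota_{ij}=1$, and is $0$ or $4$ otherwise. The number with $t_i=t_j=t_l=1$ is odd exactly when $\xi_i,\xi_j,\xi_l$ are independent. Therefore $\sum_{t\in U}\varphi(t)=2\lambda$, where
\[\lambda=\sum_{i<j}\beta_{ij}\iota_{ij}+\sum_{i<j<l}\theta_{ijl}\det(\xi_i,\xi_j,\xi_l)\in\F_2 .\]

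We compare $\lambda$ with $T_0(x,y,u)$. Let $\Pi(\xi)$ be the product of the three coordinates of $\xi\in\F_2^3$. Since $T_0(e_i,e_i,e_i)=0$ and $T_0(e_i,e_i,e_j)=T_0(e_i,e_j,e_j)=\beta_{ij}$, expansion in the basis gives
\[T_0(x,y,u)=\sum_{i<j}\beta_{ij}\bigl(\Pi(\xi_i+\xi_j)+\Pi(\xi_i)+\Pi(\xi_j)\bigr)+\sum_{i<j<l}\theta_{ijl}\det(\xi_i,\xi_j,\xi_l).\]
The function $\Pi$ is the indicator of $\mathbf 1=(1,1,1)$, so
\[\Pi(\xi_i+\xi_j)+\Pi(\xi_i)+\Pi(\xi_j)=\iota_{ij}+\det(\xi_i,\xi_j,\mathbf 1).\]
Indeed, both sides vanish if $\xi_i,\xi_j$ are dependent. If they are independent, both sides equal $1$ exactly when $\mathbf 1$ lies in their span. Expanding $\det(\xi_i,\xi_j,\mathbf 1)$ into its three minors of order two, we find
\[T_0(x,y,u)=\lambda+\beta(x,y)+\beta(x,u)+\beta(y,u)=\lambda .\qedhere\]
\end{proof}

\subsection{Nonexistence}

\begin{theorem}\label{thm:even}
For odd $n\ge5$ there is no $(n-3)$th-order sum-free map $\F_2^n\to\F_2^{n-1}$.
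\end{theorem}
\begin{proof}
Let $F$ be such a map, and let $V$ be the space of linear Boolean functions on $\F_2^n$. Section~\ref{sec:local} applies to the restriction of $F$ to any affine hyperplane, with the even dimension $d=n-1\ge4$. By Theorem~\ref{thm:degree}, $F$ sums to zero on every affine hyperplane. Hence
\begin{equation}\label{eq:affine}
\langle f,F\rangle=0\quad\text{for every affine function }f .
\end{equation}
For $x,y,u\in V$ put
\[\Omega(x,y)=\langle xy,F\rangle,\qquad T(x,y,u)=\langle xyu,F\rangle .\]
The bilinear map $\Omega$ is alternating by \eqref{eq:affine}. The trilinear map $T$ is symmetric, and $T(x,x,y)=\Omega(x,y)$.

\emph{The values of $\Omega$ lie on a line.} Let $x\ne0$. Every affine function on the hyperplane $\{x=1\}$ is the restriction of some $y\in V$. So, for the restriction of $F$ to this hyperplane, $\im\tau=\Omega(x,V)$. By Proposition~\ref{prop:local}(b), this space has dimension at most one.

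If $\Omega(x,\cdot)\ne0$, let $\eta(x)$ be its unique nonzero value. Given two such vectors $x,x'$, choose $y$ outside the kernels of both $\Omega(x,\cdot)$ and $\Omega(x',\cdot)$; this is possible because two proper subspaces do not cover $V$. Then $\eta(x)=\eta(y)=\eta(x')$. Thus all values of $\Omega$ lie in one subspace of dimension one.

After a linear change of output we may therefore write
\[\Omega=(0,\beta),\qquad T=(T',T_0)\qquad\text{in }\F_2^{n-2}\oplus\F_2 .\]
The map $T'$ is alternating, and $T_0(x,x,y)=\beta(x,y)$. Take $\cZ$, $N$ and $R$ from Lemma~\ref{lem:through}, and $\varphi$ from Lemma~\ref{lem:phi}.

\emph{The members of $\cZ$.} Let $U\in\cZ$ have basis $x,y,u$. For all $\epsilon_1,\epsilon_2,\epsilon_3\in\F_2$, the product $(x+\epsilon_1)(y+\epsilon_2)(u+\epsilon_3)$ is the indicator of an $(n-3)$-flat. By \eqref{eq:affine}, the sum of $F$ over this flat is
\[\bigl(0,\ T_0(x,y,u)+\epsilon_1\beta(y,u)+\epsilon_2\beta(x,u)+\epsilon_3\beta(x,y)\bigr).\]
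All eight sums are nonzero. Hence $\beta$ vanishes on $U\times U$ and $T_0(x,y,u)=1$. By Lemma~\ref{lem:phi}(b), the sum of $\varphi$ over $U$ is $2$.

\emph{The count.} Sum over $U\in\cZ$. Since $\varphi(0)=0$, we obtain in $\Z/4\Z$
\[2|\cZ|=\sum_{x\ne0}N(x)\varphi(x)=-\sum_{x\in V}\varphi(x)+2\sum_{x\in V}R(x)\varphi(x).\]
The first sum on the right is zero by Lemma~\ref{lem:phi}(a). Modulo two, the function $R\varphi$ has degree at most $(n-3)+2<n$, so the second sum is even. It follows that $|\cZ|$ is even, contrary to Lemma~\ref{lem:through}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Suppose that $m(n,k)\le k+2$. Enlarging the target if necessary, we get a $k$th-order sum-free map $\F_2^n\to\F_2^{k+2}$. If $k$ is even, its restriction to a $(k+3)$-flat contradicts Theorem~\ref{thm:even}. If $k$ is odd, its restriction to a $(k+p)$-flat contradicts Theorem~\ref{thm:odd}.

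For $k=n-3$, the hypothesis says that $2$ or $3$ divides $n-1$, that is, $n\not\equiv0,2\pmod6$. The matching upper bound holds because $x^{2^k-1}$ is $k$th-order sum-free on $\F_{2^n}$~\cite{Carlet}.
\end{proof}

\section{Consequences}\label{sec:cons}

\begin{proof}[Proof of Corollary~\ref{cor:rm}]
Every linear map $\RM(3,n)\to\F_2^m$ has the form $f\mapsto\langle f,F\rangle$ for some $F:\F_2^n\to\F_2^m$. Its kernel has no word of weight $2^{n-3}$ if and only if $F$ is $(n-3)$th-order sum-free. So the least codimension of a subcode without such words is $m(n,n-3)=n$. Subtract this from $\dim\RM(3,n)=1+n+\binom n2+\binom n3$.
\end{proof}

A \emph{commutative presemifield} of order $2^d$ is a symmetric bilinear product $\F_2^d\times\F_2^d\to\F_2^d$ without zero divisors. Two products are \emph{isotopic} if they differ by linear bijections of the two arguments and of the value. We identify $\F_2^d$ with the space of linear Boolean functions on $\F_2^d$.

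\begin{theorem}[two consecutive orders]\label{thm:semi}
Let $d\ge4$. A map $G:\F_2^d\to\F_2^d$ is sum-free of both orders $d-2$ and $d-1$ if and only if $d$ is odd, $\langle1,G\rangle=0$, and the product $x*y=\langle xy,G\rangle$ on linear functions is a commutative presemifield. For odd $d$, every commutative presemifield of order $2^d$ arises from such a map.
\end{theorem}
\begin{proof}
We use the notation of Section~\ref{sec:local}. The indicators of affine hyperplanes are the nonconstant affine functions, and $a\ge1$. So $G$ is $(d-1)$th-order sum-free if and only if $K=\{0,1\}$. In that case \eqref{eq:count} reads
\begin{equation}\label{eq:semi}
\sum_{w\ne0}2^{c_w}=2^d-1+3N_0 .
\end{equation}

Suppose that $G$ is sum-free of both orders. Then $\tau(1)=0$, and \eqref{eq:semi} gives $c_w=0$ for all $w\ne0$. By \eqref{eq:parity}, $d$ is odd. For nonzero linear functions $x,y$, the product $xy$ is the indicator of a flat of dimension $d-1$ or $d-2$. Hence $x*y\ne0$.

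Conversely, assume the three conditions. For a nonzero linear function $x$ we have $\tau(x+1)=\tau(x)=x*x\ne0$, so $K=\{0,1\}$. The map $y\mapsto x*y$ is injective and hence surjective. Therefore, for $w\ne0$, the form $w\cdot B$ is nondegenerate on the linear functions, and its rank on $\cA$ is at least $d$. This rank is even by \eqref{eq:parity}, so it equals $d+1$. Now \eqref{eq:semi} gives $N_0=0$.

Finally, let a commutative presemifield $*$ be given, and let $x_1,\dots,x_d$ be the coordinate functions. The Boolean functions $1$ and $x_ix_j$, $i\le j$, are linearly independent. So there is a map $G$ with $\langle1,G\rangle=0$ and $\langle x_ix_j,G\rangle=x_i*x_j$ for all $i\le j$. By bilinearity its product is $*$.
\end{proof}

\begin{remark}
For the inverse function $G(z)=z^{2^d-2}$, the product of the linear functions $\Tr(bz)$ and $\Tr(cz)$ is $(bc)^{1/2}$. The example of~\cite{CarletInv} thus corresponds to an isotope of the field.
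\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:degree}]
Part (i) follows from Theorem~\ref{thm:degree}, since the degree is at least the order. Part (ii) follows from (i) and Theorem~\ref{thm:semi}, with the field $\F_{2^n}$ giving existence.

For (iii), let $F$ and $G=L\circ F\circ\alpha+R$ be equivalent maps as in (ii). For linear functions $x,y$, the map $xyR$ has degree less than $n$, so $\langle xy,R\rangle=0$. Hence
\[\langle xy,G\rangle=L\bigl\langle(x\circ\alpha^{-1})(y\circ\alpha^{-1}),F\bigr\rangle .\]
The functions $x\circ\alpha^{-1}$ are exactly the affine functions that vanish at $\alpha(0)$. The isotopy class of the presemifield of $G$ is therefore determined by $F$ and the point $\alpha(0)$. So one equivalence class of maps accounts for at most $2^n$ isotopy classes.

Kantor~\cite{Kantor} proved that the number of isotopy classes of commutative presemifields of order $2^n$, with $n$ odd, is not bounded by any polynomial in $2^n$. All of them occur by Theorem~\ref{thm:semi}, and division by $2^n$ does not affect this conclusion.
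\end{proof}

\section{Concluding remarks}\label{sec:concl}

Carlet's power map of order $n-3$ has the least possible output dimension for four of the six residue classes of $n$ modulo six. The following cases are not resolved here.
\begin{itemize}
\item \emph{The classes $n\equiv0,2\pmod6$.} Here $m(n,n-3)$ is $n-1$ or $n$. If it is $n-1$, Proposition~\ref{prop:local}(a) shows that all nonzero components of an optimal map vanish on equally many flats. The resulting divisibility condition is satisfied for these $n$.
\item \emph{Other orders.} Our argument relies on the restrictions to $(k+2)$-flats attaining \eqref{eq:HKT}, so it cannot by itself go beyond $m\ge k+3$. We know no pair with $1\le k<n$ and $m(n,k)<n$.
\item \emph{Degree $n-1$.} Theorem~\ref{thm:semi} classifies the $(n-2)$th-order sum-free maps of $\F_2^n$ with $\rank\tau=n$, and those with $\rank\tau=0$ have degree $n-2$. We do not know whether intermediate ranks occur for infinitely many $n$. For even $n$ only rank one is possible, by Proposition~\ref{prop:local}(b).
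\end{itemize}

\end{document}
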